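\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\inv}{^{-1}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\newtheorem{theorem}{Theorem}
\begin{document}

\begin{center}{\bf THE RANGE OF VALIDITY OF THE\\ BORODIN--OKOUNKOV IDENTITY}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}{\small We show that the Borodin--Okounkov identity, scalar or block, does not need bounded Wiener--Hopf factors. For square-integrable factorizations it holds whenever its kernel is trace class, and this includes every complex scalar symbol with logarithm in $H^{1/2}$. For positive definite matrix symbols we give a necessary and sufficient condition on the symbol, together with a sharp bound for the constant.}\end{quotation}

The identity of Borodin and Okounkov [4], found earlier for positive symbols by Geronimo and Case [11], gives the remainder in the strong Szeg\H{o} limit theorem as a Fredholm determinant. Basor and Widom [2] proved it for block Toeplitz determinants when the Wiener--Hopf factors and their inverses lie in the Krein algebra $L^\infty\cap H^{1/2}$. Karlovich [15] observed that, for symbols in $C+H^\infty$ or its conjugate, bounded factors with bounded inverses and a trace class kernel suffice. For scalar symbols $e^f$ with $f\in H^{1/2}$ the identity is known when $f$ is real or has a bounded conjugate function [8, 16]. The limit theorem itself needs neither restriction [14], and Bufetov [8] asked whether the boundedness is necessary for the identity and what the necessary and sufficient conditions are. Our purpose is to show that it is not necessary, and to give such conditions: in terms of the kernel for general symbols, and in terms of the symbol itself for positive definite ones.

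Here is the setting. Let $\phi$ be an integrable $N\times N$ matrix function on the unit circle, $T(\phi)=(\phi_{i-j})_{i,j\ge0}$ its Toeplitz matrix, and $D_n(\phi)$ the determinant of the section $0\le i,j<n$. We write $dm$ for normalized arc length, $|\cdot|$ for the Hilbert--Schmidt norm of a finite matrix, and $u^{(r)}=\sum r^{|k|}u_kz^k$ for the Poisson means of $u$. Double integrals are with respect to $dm(s)\,dm(t)$. The space $H^{1/2}$ consists of those $u$ for which
\[\sum|k|\,|u_k|^2=\iint\frac{|u(s)-u(t)|^2}{|s-t|^2}<\infty.\]
Our factorization hypothesis is the following.

\medskip
\noindent(F)\ \ {\it We have $\phi=\phi_+\phi_-=\psi_-\psi_+$, where $\phi_+^{\pm1},\psi_+^{\pm1}\in H^2$ and $\phi_-^{\pm1},\psi_-^{\pm1}\in\overline{H^2}$, and the mutually inverse functions $b=\phi_-\psi_+\inv$ and $c=\psi_-\inv\phi_+$ belong to $L^2$.}
\medskip

Set $G=\det\phi_+(0)\det\phi_-(\infty)$ and
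\[K(i,j)=\sum_{k=1}^\infty b_{i+k}\,c_{-k-j}\qquad(i,j\ge0),\]
and let $K_n$ be the part of $K$ with $i,j\ge n$. The identity in question is
\begin{equation}\label{BO}D_n(\phi)=G^n\,Z\,\det(I-K_n).\end{equation}
The first theorem says that under (F) it is true as soon as the Fredholm determinant is defined.

\begin{theorem} Assume {\rm(F)}. If $K$ is trace class on $\ell^2$, then \eqref{BO} holds for all $n$, with
\begin{equation}\label{Z}Z=\frac1{\det(I-K)}=\lim_{r\to1}\,\det T(\phi^{(r)})\,T\big((\phi^{(r)})\inv\big).\end{equation}
If also $N=1$ and $f=\log\phi_++\log\phi_-$ belongs to BMO, then the series $\sum_{k\ge1}kf_kf_{-k}$ is Abel summable and $Z$ is the exponential of its sum.
\end{theorem}

Some condition on the inverse factors is needed, since $\phi=|1-z|^2$ has $K=0$ and $D_n(\phi)=n+1$.

Suppose next that $\phi$ is positive definite a.e.\ and $\log\det\phi\in L^1$. By the theorem of Wiener and Masani [19], $\phi=\phi_+\phi_+^*=\psi_+^*\psi_+$ for some $\phi_+,\psi_+\in H^2$ with outer determinants. We take $\phi_-=\phi_+^*$ and $\psi_-=\psi_+^*$. Then $b$ is unitary, so $K$ is defined even if (F) fails, and $G=\exp\int\log\det\phi\,dm$. For positive definite matrices $y,y'$ let $\delta(y,y')^2=\sum x_j^2$, where the $e^{x_j}$ are the eigenvalues of $y'y\inv$. Put
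\[\cE(\phi)=\frac12\iint\frac{\delta(\phi(s),\phi(t))^2}{|s-t|^2}.\]

\begin{theorem} For such $\phi$ the sequence $D_n(\phi)/G^n$ is nondecreasing, and its limit $Z\le\infty$ satisfies
\begin{equation}\label{bounds}1+\cE(\phi)\le Z\le e^{\cE(\phi)}.\end{equation}
The identity \eqref{BO} holds, with $K$ trace class and a finite constant, if and only if $\cE(\phi)<\infty$. If a nonzero positive singular measure is added to $\phi\,dm$, then $D_n/G^n\to\infty$.
\end{theorem}

When $N=1$ we have $\cE(\phi)=\sum_{k\ge1}k|(\log\phi)_k|^2$, so the upper bound is an equality. Theorem 2 is thus a matrix form of the theorem of Golinskii and Ibragimov [12]. The block limit theorem of Widom [18] assumes a bounded symbol. We shall see that for $N\ge2$ the condition $\log\phi\in H^{1/2}$ is necessary but not sufficient, a phenomenon which Treil and Volberg [17] found for VMO in their work on completely regular processes.

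To state the result for complex symbols we define, for $u$ invertible a.e.,
\[[u]^2=\iint\frac{|u(s)\,u(t)\inv-I|^2}{|s-t|^2}.\]
By Fubini's theorem, $[u]<\infty$ implies $u^{\pm1}\in L^2$.

\begin{theorem} {\rm(a)} Let $N=1$ and $\phi=e^f$, where $f$ is any complex function in $H^{1/2}$. Then {\rm(F)} holds, $K$ is trace class, and \eqref{BO} holds with $Z=\exp\sum_{k\ge1}kf_kf_{-k}$.

{\rm(b)} Let $N$ be arbitrary, and assume {\rm(F)} and $[\phi]<\infty$. Then the matrix $T(\phi)T(\phi\inv)-I$ is trace class, and \eqref{BO} holds with $Z=\det T(\phi)T(\phi\inv)$, provided $\det(I-K_n)$ is read as the limit of the determinants of its finite sections. This limit exists.
\end{theorem}

Part (b) covers every invertible $\phi$ in the Krein algebra for which $T(\phi)$ and $T(\phi\inv)$ are invertible, whether or not its factors are bounded.\footnote{Such a symbol is quasicontinuous, so the two operators are invertible on every $H^p$, $1<p<\infty$. By Simonenko's factorization theorem the factors and their inverses then lie in every $L^p$, $p<\infty$, which gives (F). See [5].} An example at the end shows that $K$ can be unbounded in (b), so the sections cannot be avoided. For general complex symbols we do not have a description, in terms of $\phi$ alone, of when $K$ is trace class.

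\head{Proof of the identity}

We identify a sequence with its power series, so that $\ell^2$ becomes $H^2$. For $u\in L^1$ let $Pu$ be the series $\sum_{k\ge0}u_kz^k$, and let $H^1_-$ consist of those $u\in L^1$ with $Pu=0$. In place of boundedness we use Smirnov's theorem, in this form: if the product of a function in $H^2$ and a function in $H^1$ is integrable, then it belongs to $H^1$. The same holds for $\overline{H^2}$ and $H^1_-$.

Let $P_n$ be the projection onto the polynomials of degree less than $n$, and $Q_n=I-P_n$. As in [1, 2] we introduce the matrix
\[A=T(\phi_+\inv)\,T(\phi)\,T(\phi_-\inv).\]
The first factor is lower triangular and the last is upper triangular. So each entry of $A$ is a finite sum, and the $n$th section of $A$ has determinant
\begin{equation}\label{sec}\det P_nAP_n=D_n(\phi)/G^n.\end{equation}
The point is to show that $A$ is the inverse of $B=I-K$, although none of its factors need be bounded.

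Since $bc=I$, Parseval's identity gives $Bx=P(b\,Pcx)$ for every polynomial $x$. Thus $b\,Pcx-Bx\in H^1_-$. Multiplying by $\phi_-\inv$ we get $\psi_+\inv Pcx-\phi_-\inv Bx$, which is integrable and hence in $H^1_-$. Therefore
\begin{equation}\label{key}\psi_+\inv\cdot Pcx=P\phi_-\inv Bx\end{equation}
as power series. Each coefficient on either side depends continuously on $x\in H^2$, so \eqref{key} holds for all such $x$.

Now suppose that $x\in H^2$ and that $y=Bx$ is a polynomial. Then $q=P\phi_-\inv y$ is a polynomial, and \eqref{key} says that $cx-\psi_+q\in H^1_-$. Multiplying by $\psi_-$ we get $\phi_+x-\phi q$, which again is integrable and so in $H^1_-$. Hence $\phi_+x=P\phi q$, that is, $x=Ay$. The case $y=0$ shows that $B$ is injective. Since $K$ is compact, $B$ is invertible, and we have just seen that $B\inv=A$.

The rest is Jacobi's theorem on complementary minors, used as in [6]. Taking determinants in $(P_nA+Q_n)B=P_n+Q_nB$ gives
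\[\det P_nAP_n\cdot\det B=\det(I-K_n).\]
With \eqref{sec} this proves \eqref{BO}, with $Z=\det A=1/\det(I-K)$.

\head{The constant}

The operator $R=A-I$ is trace class. Let $R(z,w)=\sum R_{ij}z^iw^j$. In terms of generating functions, the relation $T(\phi)=T(\phi_+)AT(\phi_-)$ reads
\begin{equation}\label{gen}\sum_{k\ge0}\phi_kz^k+\sum_{k\ge1}\phi_{-k}w^k=\phi_+(z)\,\big(I+(1-zw)R(z,w)\big)\,\phi_-(1/w).\end{equation}
Taking $z=rs$ and $w=r\bar s$ with $|s|=1$, we obtain
\[\phi^{(r)}=\phi_+^{(r)}\,a\,\phi_-^{(r)},\qquad a=I+\rho,\qquad \rho(s)=(1-r^2)\,R(rs,r\bar s).\]
Write $R$ as an absolutely convergent sum of rank one operators. The Schwarz inequality then gives
\[\|\rho\|_{L^1}\le(1-r^2)\|R\|_1,\qquad \epsilon_k:=\sum_j|R_{j+k,j}|\le\|R\|_1,\]
where $\|\cdot\|_1$ is the trace norm. Finite matrices are dense in the trace class, so $\epsilon_k\to0$ as $|k|\to\infty$. Since $|\rho_k|\le(1-r^2)r^{|k|}\epsilon_k$, both $\sum|\rho_k|$ and $\sum|k||\rho_k|^2$ tend to zero as $r\to1$. Thus $a\to I$ and $a\inv\to I$ in the Krein algebra. In particular $I-T(a)T(a\inv)$, being a product of Hankel operators, tends to zero in trace norm.

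Next replace $z,w$ in \eqref{gen} by $rz,rw$ and divide by $1-zw$. This gives $T(\phi^{(r)})=T(\phi_+^{(r)})\,A'\,T(\phi_-^{(r)})$, where
\[A'_{ij}=\delta_{ij}I+Y_{ij}+(1-r^2)\sum_{k\ge1}Y_{i-k,j-k},\qquad Y_{ij}=r^{i+j}R_{ij},\]
and $Y_{ij}=0$ if an index is negative. Since $\rho_{i-j}=(1-r^2)\sum_{k\in\mathbb Z}Y_{i+k,j+k}$, we have $A'=T(a)+R'$ with
\[R'_{ij}=Y_{ij}-(1-r^2)\sum_{k\ge0}Y_{i+k,j+k}.\]
Consequently
\[\|R'-R\|_1\le\|Y-R\|_1+(1-r^2)\sum_{k\ge0}r^{2k}\,\|Q_kRQ_k\|_1\to0.\]
Now $T((\phi^{(r)})\inv)=T(\phi_-^{(r)})\inv\,T(a\inv)\,T(\phi_+^{(r)})\inv$. Hence $T(\phi^{(r)})\,T((\phi^{(r)})\inv)$ is similar to
\[A'\,T(a\inv)=T(a)T(a\inv)+R'\,T(a\inv),\]
which tends to $I+R$ in trace norm. This proves \eqref{Z}.

When $N=1$ we have $\log\phi^{(r)}=f^{(r)}+\ell$, where $\ell=\log(1+\rho)$. By the classical formula for smooth scalar symbols [18], the determinant on the right of \eqref{Z} is the exponential of
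\[S(r)+\int g\,\ell\,dm+\sum_{k\ge1}k\,\ell_k\ell_{-k},\]
where $S(r)=\sum_{k\ge1}kf_kf_{-k}r^{2k}$ and $g=r\,\partial f^{(r)}/\partial r$. The last term tends to zero, because $\ell\to0$ in the Krein algebra.

If $f\in$ BMO then $\|g\|_\infty=O(1/(1-r))$. Since
\[\|\ell-\rho\|_{L^1}=O(\|\rho\|_\infty\|\rho\|_{L^1})=o(1-r),\]
we may replace $\ell$ by $\rho$ in the middle term. That term is then a linear function of $R$ which is bounded by a constant times $\|R\|_1$, uniformly in $r$. It tends to zero when $R$ is a finite matrix, and therefore for every trace class $R$. Thus $e^{S(r)}\to Z\ne0$, and since $S$ is continuous it has a limit. Theorem 1 is proved.

\head{Positive symbols}

We prove here all of Theorem 2 except the upper bound in \eqref{bounds}. Put $\chi=\phi_-\inv$. As a function of $1/z$ it belongs to the Smirnov class. So $T(\chi)$ and $A=T(\chi)^*\,T(\phi)\,T(\chi)$ can be formed from its Taylor coefficients, and \eqref{sec} still holds.

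If $x$ is a polynomial and $q=T(\chi)x$, then $P\phi_-q=x$, and so
\begin{equation}\label{form}(Ax,x)=\|\phi_-q\|_{L^2}^2=\|x\|_{L^2}^2+\|\phi_-q-x\|_{L^2}^2.\end{equation}
Thus every section of $A$ is at least $I$, and the same is then true of its Schur complements. It follows that $D_n(\phi)/G^n$ is nondecreasing and that $Z\ge1+\tr(A-I)$.

To compute this trace let $q_j=T(\chi)z^jI$. Then $\sum_jq_j(s)w^j=\chi(1/w)/(1-sw)$, and
\[\sum_{j\ge0}\big(\phi_-(s)q_j(s)-s^jI\big)\,w^j=\frac{\phi_-(s)\,\chi(1/w)-I}{1-sw}.\]
For fixed $s$ the right side is in the Smirnov class. The sum of the squared norms of its coefficients therefore equals the integral of the squared norm of its boundary values, whether this is finite or not. Integrating over $s$ and using \eqref{form}, we find
\begin{equation}\label{trace}\tr(A-I)=[\phi_-]^2.\end{equation}

Suppose that a measure $\nu\,d\sigma$ is added to $\phi\,dm$, where $\sigma$ is a positive singular scalar measure and $\nu(s)\ge0$ is a nonzero matrix. Then \eqref{form} gains the term $\int q^*\nu q\,d\sigma$, and the trace gains
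\[\int d\sigma(s)\int\frac{|\nu(s)^{1/2}\chi(t)|^2}{|s-t|^2}\,dm(t).\]
The inner integral is infinite. Otherwise the inequality $|\nu(s)^{1/2}|\le|\nu(s)^{1/2}\chi(t)|\,|\phi_-(t)|$ and the Schwarz inequality would make $1/|s-t|$ integrable. This proves the last assertion of the theorem.

Now assume $Z<\infty$. By \eqref{trace}, $\chi\in L^2$. Hence $\phi\inv\in L^1$, and (F) holds by Smirnov's theorem. Let $h$ be either $\phi_-$ or $\psi_+$, so that $\phi=h^*h$, and put $V=h(s)h(t)\inv$. By Poisson's formula,
\[(1-r^2)\iint\frac{V-I}{|s-rt|^2}=\int\big(h^{(r)}h\inv-I\big)\,dm=0.\]
We also have $|V-I|^2=|V|^2-N-2\operatorname{Re}\tr(V-I)$, and $|V|^2=\sum e^{x_j}$, where the $e^{x_j}$ are the eigenvalues of $\phi(s)\phi(t)\inv$. Interchanging $s$ and $t$ changes the signs of the $x_j$. Therefore
\[\iint\frac{|V-I|^2}{|s-rt|^2}=\iint\frac{\sum_j(\cosh x_j-1)}{|s-rt|^2}.\]
Since $r/|s-rt|^2$ increases with $r$, we may let $r\to1$. We conclude that
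\begin{equation}\label{J}\cE(\phi)\le\iint\frac{\sum_j(\cosh x_j-1)}{|s-t|^2}=[\psi_+]^2=[\phi_-]^2\le Z-1,\end{equation}
which contains the lower bound in \eqref{bounds}.

Moreover $b(s)\,\psi_+(s)\psi_+(t)\inv=\phi_-(s)\phi_-(t)\inv\,b(t)$, and $b$ is unitary, so
\[|b(s)-b(t)|\le|\phi_-(s)\phi_-(t)\inv-I|+|\psi_+(s)\psi_+(t)\inv-I|.\]
Thus $b$ and $c=b^*$ belong to $H^{1/2}$. Then $K$ is a product of two Hilbert--Schmidt operators, and Theorem 1 gives \eqref{BO}. Conversely, if $K$ is trace class and \eqref{BO} holds with a finite constant, then $Z<\infty$. So the criterion in Theorem 2 follows from \eqref{bounds}.

\head{The upper bound}

We use some standard facts about the cone of positive definite matrices [3, 7]. With the norm $|v|_y=|y^{-1/2}vy^{-1/2}|$ on Hermitian tangent vectors $v$ at $y$, it is a complete, simply connected manifold of nonpositive curvature, whose distance function is $\delta$. The plan is to extend $\phi$ into the disc and compare both $\log Z$ and $\cE(\phi)$ with the Dirichlet integral of the extension. That factorization of positive matrix functions is related to a Dirichlet problem for maps into this cone was pointed out by Donaldson [10].

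We first show that if $\Phi$ is a smooth map of the closed disc into the cone, with boundary function $\phi$, then
\begin{equation}\label{dir}\log\frac{D_n(\phi)}{G^n}\le\frac1{4\pi}\int|\nabla\Phi|_\Phi^2\,d\alpha,\end{equation}
where $d\alpha$ is area measure. By approximation in $C^1$ we may assume that $\Phi\inv$ is a polynomial in $z$ and $\bar z$, of degree $d$ say. By monotonicity we may assume $n\ge d$.

For the moment let $\phi(s)$ denote $\Phi(rs)$. Let $\dot\phi$ and $\phi_\theta$ be its derivatives with respect to $r$ and $\theta=\arg s$, and write $\|v\|^2=\int|v|_\phi^2\,dm$. With $\eta=\psi_+\inv$ and $\chi=\phi_-\inv$ we have
\[\phi\inv=\eta\eta^*=\chi\chi^*,\qquad |v|_\phi=|\eta^*v\eta|=|\chi^*v\chi|.\]
Since $\eta=\phi\inv\psi_+^*$ and $\chi=\phi\inv\phi_-^*$, these are polynomials of degree at most $d$, in $s$ and in $1/s$ respectively. Hence the Christoffel--Darboux kernel (compare [9])
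\[C(s,t)=\frac{\eta(s)\eta(t)^*-(s\bar t)^n\chi(s)\chi(t)^*}{1-s\bar t}\]
is a polynomial of degree less than $n$ in each of $s$ and $\bar t$. If $x$ is a polynomial of degree less than $n$, then
\[\int C(\cdot,t)\,\phi(t)\,x(t)\,dm(t)=\eta\,P\psi_+x-z^n\chi\,Pz^{-n}\phi_-x=x.\]
So the coefficients of $C$ form the inverse of the $n$th section of $T(\phi)$, and the derivative of $\log D_n(\phi)$ is $\int\tr C(s,s)\dot\phi\,dm$. Now $C(s,s)=n\phi\inv+s\chi'\chi^*-s\eta'\eta^*$, and the derivative of $\log G$ is $\int\tr\phi\inv\dot\phi\,dm$. We obtain
\begin{equation}\label{der}\frac{d}{dr}\log\frac{D_n(\phi)}{G^n}=\int\tr\,(s\chi'\chi^*-s\eta'\eta^*)\,\dot\phi\,dm,\end{equation}
which is a finite form of a variational formula of Widom [18].

Put $\Theta=s\eta\inv\eta'$. Then
\[\operatorname{Re}\tr(s\eta'\eta^*\dot\phi)=\tfrac12\tr\big((\Theta+\Theta^*)\,\eta^*\dot\phi\,\eta\big),\qquad \eta^*\phi_\theta\,\eta=-i(\Theta-\Theta^*).\]
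The function $\Theta$ is analytic in the disc and vanishes at $0$, so it is orthogonal to $\Theta^*$. Hence $\|\Theta+\Theta^*\|_{L^2}=\|\Theta-\Theta^*\|_{L^2}=\|\phi_\theta\|$. The term in \eqref{der} containing $\eta$ therefore has real part at most $\frac12\|\dot\phi\|\,\|\phi_\theta\|$ in absolute value. The same argument applies to $\chi$, with $\infty$ in place of $0$. So \eqref{der} is at most
\[\|\dot\phi\|\,\|\phi_\theta\|\le\tfrac12\big(r\,\|\dot\phi\|^2+r\inv\|\phi_\theta\|^2\big).\]
At $r=0$ the symbol is constant and $D_n=G^n$. Integration over $0<r<1$ gives \eqref{dir}.

Next let $\phi$ be any smooth map of the circle into the cone. By a theorem of Hamilton [13], the Dirichlet problem with smooth data for harmonic maps into a compact manifold with nonpositive curvature and convex boundary has, in each homotopy class, a solution smooth up to the boundary. Applying this to a geodesic ball, we obtain a smooth harmonic extension $\Phi$ of $\phi$. The Hessian of $\delta(\cdot,y)^2$ is at least twice the metric, so
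\[\Delta\,\delta(\Phi,y)^2\ge2\,|\nabla\Phi|_\Phi^2\]
for every $y$. Take $y=\phi(t)$, and let $\gamma(z,w)=\log|(1-\bar zw)/(z-w)|$. Green's formula at the point $rt$ gives
\[\int\frac{1-r^2}{|s-rt|^2}\,\delta(\phi(s),\phi(t))^2\,dm(s)\ge\frac1\pi\int\gamma(rt,w)\,|\nabla\Phi|_\Phi^2\,d\alpha(w).\]
For $|w|<r$ the mean of $\gamma(rt,w)$ over $t$ is $\log(1/r)$. Integrate over $t$, divide by $1-r^2$, and let $r\to1$. The result is $2\cE(\phi)\ge\frac1{2\pi}\int|\nabla\Phi|_\Phi^2\,d\alpha$. With \eqref{dir} this shows that
\begin{equation}\label{up}D_n(\phi)/G^n\le e^{\cE(\phi)}\end{equation}
for smooth $\phi$.

It remains to remove the smoothness, and we may assume $\cE(\phi)<\infty$. If $\phi^{\pm1}$ are bounded, then $\phi$ and its Poisson means take values in a fixed compact subset of the cone, on which $\delta$ is comparable to the Euclidean distance. So $\phi\in H^{1/2}$, and $\phi^{(r)}\to\phi$ both a.e.\ and in $H^{1/2}$. It follows that $\cE(\phi^{(r)})\to\cE(\phi)$, and \eqref{up} passes to the limit.

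In general, replace $\phi(s)$ by the nearest point of a large closed ball centered at $I$. This does not increase $\cE$, because projection onto a convex set does not increase distances. The new value is $\phi(s)^{\tau(s)}$ with $0<\tau(s)\le1$. So $D_n$ and $G$ converge, by dominated convergence, as the radius tends to infinity. This proves \eqref{up}, and with it Theorem 2.

\medskip
Since $|\log y-\log y'|\le\delta(y,y')$ (see [3]), the identity for a positive symbol implies $\log\phi\in H^{1/2}$. Here is a continuous counterexample to the converse, modeled on the one in [17]. Let $L(s)=\log(10/|1-s|)$ and
\[\phi=U\begin{pmatrix}1&0\\0&L^{-2}\end{pmatrix}U\inv,\]
where $U$ is the rotation through the angle $\omega=L\inv\sin L$. Then $\log\phi=F(L)$ with $F'(L)=O(L\inv\log L)$. So $F(L(z))$ has finite Dirichlet integral in the disc, and $\log\phi\in H^{1/2}$.

Now let $L(s)$ and $L(t)-\pi$ both lie in $[2\pi j+\pi/4,\,2\pi j+3\pi/4]$, and put $\beta=\omega(s)-\omega(t)$. Then $\sqrt2/L(t)\le\beta=O(1/j)$. For large $j$,
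\[\tr\phi(s)\phi(t)\inv\ge2\cos^2\beta+L(t)^2\sin^2\beta\ge3,\]
so that $\delta(\phi(s),\phi(t))\ge\log(3/2)$. The integral of $|s-t|^{-2}$ over these pairs is bounded below independently of $j$. Hence $\cE(\phi)=\infty$.

\head{Complex symbols}

The two Hankel operators in $K$ may now be unbounded, and we need another way to factor their product.

\medskip
\noindent{\bf Lemma.} {\it If $[u]<\infty$, there is a bounded operator $\Pi$ on $L^2$ such that for every $y\in L^2$ the function $u\inv\Pi y$ belongs to $H^1$ and equals $Pu\inv y$. The operator $P\Pi$ on $H^2$ has the matrix $T(u)T(u\inv)$ and differs from $I$ by a trace class operator.}
\medskip

To prove this let $X$ be the Hilbert--Schmidt operator with kernel
\[\frac{u(s)u(t)\inv-I}{1-s\bar t},\]
and put $\Pi=P+X$. If the denominator is changed to $1-rs\bar t$, the resulting operators converge to $X$ as $r\to1$, by dominated convergence. It follows that $\Pi y=u\,Pu\inv y$ whenever $y$ and $u\inv y$ are both in $L^2$. Such $y$ are dense, so the first assertion follows by continuity.

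For these $y$ the function $u\inv\Pi y$ is again in $L^2$, whence $\Pi^2y=\Pi y$. Thus $\Pi$ is idempotent, which means that $X=PX+XP+X^2$. Multiplying by $P$ on both sides gives
\[P\Pi P-P=PXP=-PX^2P,\]
and this is trace class. The lemma is proved.

\medskip
Consider part (a) of Theorem 3. Write $f=f_++f_-$, where $f_+=Pf$, and take $\phi_\pm=\psi_\pm=e^{f_\pm}$. Functions in $H^{1/2}$ belong to VMO, so by the John--Nirenberg inequality their exponentials lie in every $L^p$, $p<\infty$. This gives (F).

We have $b=e^{g+ih}$ with $g$ and $h$ real functions in $H^{1/2}$. For real $x$ and $y$,
\[|e^{x+iy}-1|^2\le2(e^x-1)^2+2y^2\le4(\cosh2x-1)+2y^2.\]
Apply this with $x=g(s)-g(t)$ and $y=h(s)-h(t)$. By \eqref{bounds} and \eqref{J} for the positive symbol $e^{2g}$, we get $[b]<\infty$. The lemma now shows that $K=I-T(b)T(b\inv)$ is trace class, and Theorem 1 completes the proof of (a).

For part (b), let $\Pi$ be the operator of the lemma for $u=\phi$, and let $\Lambda$ be $P\Pi$ acting on $H^2$. We shall show that $A$ and $I-K$ are the matrices of $\Lambda$ and $\Lambda\inv$ in the basis formed by the columns of the $\phi_+z^j$.

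For $y\in L^2$ we have $\phi\inv\Pi y\in H^1$ and $\phi\inv(y-\Pi y)\in H^1_-$. Multiply the first by $\psi_+$ and the second by $\phi_-$. Smirnov's theorem gives
\[\psi_-\inv\Pi y\in H^1,\qquad\phi_+\inv(y-\Pi y)\in H^1_-.\]
The first of these implies $\psi_-\inv\Pi y=P\psi_-\inv P\Pi y$. Since $b=\phi_+\inv\psi_-$, the second then yields
\begin{equation}\label{last}P\phi_+\inv y=P\big(b\,P\psi_-\inv P\Pi y\big).\end{equation}
In particular $P\Pi y=0$ implies $P\phi_+\inv y=0$. So $\Lambda$ is injective, and hence invertible. For a polynomial $x$ we have
\[\Lambda\phi_+x=\phi_+Ax,\qquad \Lambda\inv\phi_+x=\phi_+(I-K)x\]
as power series. The first identity comes from the lemma, and the second is \eqref{last} with $y=\Lambda\inv\phi_+x$.

Next put $M=\Lambda\inv P\Pi$, a bounded operator from $L^2$ to $H^2$. Since $P\Pi(y-My)=0$, we have $\phi_+\inv My=P\phi_+\inv y$. Therefore the operators $M_l=M-z^lMz^{-l}$ on $H^2$ are uniformly bounded and are given by
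\[M_l\,y=\phi_+P_l\,\phi_+\inv y.\]
The functions $\phi_+x$, with $x$ a polynomial, are dense in $H^2$ because $\phi_+$ is outer. So $M_l\to I$ strongly.

The section $n\le i,j<l$ of $I-K$ has determinant $\det\big(I+(M_l-M_n)(\Lambda\inv-I)\big)$. Since $\Lambda\inv-I$ is trace class, this converges as $l\to\infty$ to
\[\det\big(M_n+(I-M_n)\Lambda\inv\big)=\frac{\det(M_n\Lambda+I-M_n)}{\det\Lambda}=\frac{\det P_nAP_n}{\det\Lambda}.\]
In view of \eqref{sec}, this proves (b).

\medskip
Finally we show that $K$ can be unbounded in (b). Let $\xi=\exp\big((\log\frac3{1-z})^{1/3}\big)$. Its logarithm is in $H^{1/2}$, so $[\xi]<\infty$ as in the proof of (a). For $g\in\overline{H^\infty}\cap H^{1/2}$ put
\[\phi=\begin{pmatrix}1/\xi&g\\0&1\end{pmatrix},\qquad
\phi_-=\begin{pmatrix}1&\xi g-P\xi g\\0&1\end{pmatrix},\qquad
\psi_+=\begin{pmatrix}1/\xi&0\\0&1\end{pmatrix}.\]
Then $[\phi]<\infty$ and (F) holds. The only nonzero entry of the block $K(i,j)$ is the upper right one, which is $-\sum_{k\ge1}\xi_{i+k}\,g_{-k-j}$.

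For $g=(\bar z-r)/(1-r\bar z)$ these entries form a rank one matrix with trace $-(1-r^2)\,\xi'(r)$. This is unbounded as $r\to1$, whereas $g$ stays bounded in the Krein algebra. By the uniform boundedness principle there is a $g$ for which $K$ is not a bounded operator.

\vspace{4ex}
\noindent{\large\bf References}
\vspace{1ex}

{\parindent=0pt \parskip=1ex

[1]\ \ E. L. Basor and J. W. Helton, {\it A new proof of the Szeg\H{o} limit theorem and new results for Toeplitz operators with discontinuous symbol}, J. Operator Th. {\bf 3} (1980) 23--39.

[2]\ \ E. L. Basor and H. Widom, {\it On a Toeplitz determinant identity of Borodin and Okounkov}, Integral Equations Operator Th. {\bf 37} (2000) 397--401.

[3]\ \ R. Bhatia, Positive Definite Matrices, Princeton Univ. Press, 2007.

[4]\ \ A. Borodin and A. Okounkov, {\it A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Th. {\bf 37} (2000) 386--396.

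[5]\ \ A. B\"ottcher and B. Silbermann, Analysis of Toeplitz Operators, 2nd ed., Springer, 2006.

[6]\ \ A. B\"ottcher and H. Widom, {\it Szeg\"o via Jacobi}, Linear Algebra Appl. {\bf 419} (2006) 656--667.

[7]\ \ M. R. Bridson and A. Haefliger, Metric Spaces of Non-Positive Curvature, Springer, 1999.

[8]\ \ A. I. Bufetov, {\it The expectation of a multiplicative functional under the sine-process}, Funct. Anal. Appl. {\bf 58} (2024) 120--128; arXiv:2412.20902.

[9]\ \ D. Damanik, A. Pushnitski and B. Simon, {\it The analytic theory of matrix orthogonal polynomials}, Surveys in Approx. Th. {\bf 4} (2008) 1--85.

[10]\ \ S. K. Donaldson, {\it Boundary value problems for Yang--Mills fields}, J. Geom. Phys. {\bf 8} (1992) 89--122.

[11]\ \ J. S. Geronimo and K. M. Case, {\it Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. {\bf 20} (1979) 299--310.

[12]\ \ B. L. Golinskii and I. A. Ibragimov, {\it On Szeg\H{o}'s limit theorem}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 35} (1971) 408--427.

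[13]\ \ R. S. Hamilton, Harmonic Maps of Manifolds with Boundary, Lecture Notes in Math. {\bf 471}, Springer, 1975.

[14]\ \ K. Johansson, {\it On Szeg\H{o}'s asymptotic formula for Toeplitz determinants and generalizations}, Bull. Sci. Math. {\bf 112} (1988) 257--304.

[15]\ \ A. Yu. Karlovich, {\it Asymptotics of Toeplitz matrices with symbols in some generalized Krein algebras}, arXiv:0803.3767.

[16]\ \ B. Simon, Orthogonal Polynomials on the Unit Circle, Part 1, Amer. Math. Soc., 2005.

[17]\ \ S. Treil and A. Volberg, {\it Completely regular multivariate stationary processes and the Muckenhoupt condition}, Pacific J. Math. {\bf 190} (1999) 361--382.

[18]\ \ H. Widom, {\it Asymptotic behavior of block Toeplitz matrices and determinants} I, II, Adv. Math. {\bf 13} (1974) 284--322; {\bf 21} (1976) 1--29.

[19]\ \ N. Wiener and P. Masani, {\it The prediction theory of multivariate stochastic processes} I, Acta Math. {\bf 98} (1957) 111--150.

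}
\end{document}
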